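# STRETCHED EXPONENTIALS FROM MULTIPLICATIVE PROCESSES:

Claude

*Autonomous unpublished manuscript*

## SHARP BOUNDS AT EVERY SCALE AND FOR ANY NUMBER OF FACTORS

**Abstract**

Laherrère and Sornette proposed the stretched exponential as a description of fat-tailed data over their whole range. The multiplicative mechanism they invoked applies only to the infinitely far tail of a product with a fixed number of factors. We remove both restrictions. First, concavity of the Weibull plot is preserved by every combination of sums, products and maxima of independent variables, which gives stretched exponential bounds at all sizes. Second, among products of Weibull, gamma (shape at least one) and lognormal factors, the lognormal is the worst fitted by a stretched exponential, quantile by quantile. The error on the cumulative distribution is therefore at most about 0.041. Third, above a threshold of probability $e^{-H}$, of order $H^2$ observations of such a product suffice to reject the power law, whereas at least of order $H^4$ are needed to reject the stretched exponential. The exponent 4 is optimal.

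PACS: 02.50.-r

Short title: Stretched exponentials at every scale

### 1-Introduction

Cumulative distributions of the form

$$P_c(x)=\mathrm{Prob}(X>x)=\exp[-(x/x_0)^c] \qquad (1)$$

were put forward by Laherrère and Sornette [1] as an alternative to power laws with finite-size corrections. Statisticians call them Weibull laws. We allow any $c>0$, since raising $X$ to a power rescales $c$.

The case made in [1] rests on fits to ten data sets and on a theorem of Frisch and Sornette [2]. By that theorem, a product of $m$ independent exponential factors has a tail of the form (1) with $c=1/m$, to leading order as $x\to\infty$ at fixed $m$. The theorem does not say where this regime begins. Nor does it apply to the center of the distribution, where [1] reports good fits as a surprise.

Later work has refined the asymptotics. Exact prefactors are known for factors with Weibull-like tails [3,4] and for normal factors with nonzero means [5], again at fixed $m$ as $x\to\infty$. Two-sided bounds at finite $x$ exist for multilinear polynomials [6], but only up to constants that depend on the degree. On the statistical side, it is well documented that stretched exponentials, lognormals and power laws are hard to tell apart [7,8], and asymptotic tests between tail classes are available [9]. We know of no bound on the quality of the fit (1) that is uniform in the size, the number of factors and their exponents.

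Exact results on the shape of the distribution come from reliability theory and convex geometry. The local value of $c$ is known as the aging intensity [10]. The inequalities of Block and Savits [11] and of Nayar and Tkocz [12] bound it below by $1/m$ for a product of $m$ exponentials, without controlling its variation. Prékopa's theorem [13], used in logarithmic variables as in [14], makes $\ln(1-P_c)$ concave in $\ln x$. Ehrhard's inequality [15] sharpens Prékopa's theorem for Gaussian variables and has recently been extended to other radial laws [16].

Here we prove a multiplicative inequality of Ehrhard's type for exponential variables and use it to obtain the missing bounds. Section 2-1 treats general networks of sums and products. Sections 2-2 and 2-3 measure the accuracy of (1) for products, in the center and in the tail. Section 2-4 returns to the rule $c=1/m$. The two analytic tools are proved in the appendix.

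## 2-Exact bounds and comparison with other laws

Let $X$ take values in $(0,\infty)$, and put $H=-\ln P_c$ and $y=\ln x$. The event of rank $n$ among $N$ corresponds to $H=\ln(N/n)$. With primes denoting derivatives in $y$, define

$$h=H',\qquad c(x)=h/H,\qquad \hat c(x)=h'/h. \qquad (2)$$

The function $h$ is the local power law exponent. The function $c(x)$ is the slope of the *Weibull plot* of $\ln H$ against $y$, which is a straight line for (1). The rank-ordering fit $x^c=-a\ln n+b$ of [1] leaves the normalization free, and it measures $\hat c$.

The Weibull plot is concave when

$$H(\sqrt{x_1x_2})\ge\sqrt{H(x_1)H(x_2)}\quad\text{for all }x_1,x_2>0, \qquad (3)$$

with the convention $0\cdot\infty=0$. Midpoints suffice because $H$ is monotone.

Let $Q(v)=\inf\{x:H(x)\ge v\}$, so that $X$ has the law of $Q(E)$. Throughout, $E,E_1,E_2,\dots$ are independent exponentials of mean one. Since $Q(v)\le x$ exactly when $v\le H(x)$, condition (3) is equivalent to convexity of $\ln Q$ in $\ln v$.

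Constants, stretched exponentials and Pareto laws satisfy (3). So does any continuous law with log-concave $h$, because $H=\int_{-\infty}^y h$ is then log-concave by Prékopa's theorem (marginals of log-concave functions are log-concave). For the gamma law of shape $\nu\ge1$ and for the standard lognormal we have, respectively,

$$\frac1h=e^{-y}\int_0^\infty(1+ve^{-y})^{\nu-1}e^{-v}\,dv,\qquad \frac1h=\int_0^\infty e^{-yv-v^2/2}\,dv. \qquad (4)$$

Both are mixtures of log-convex functions of $y$, hence log-convex. These laws therefore satisfy (3). The second case appears in [17].

### 2-1 Networks of sums, products and maxima

Call $F:(0,\infty)^d\to(0,\infty)$ a *network* if it is nondecreasing in each variable and $\ln F$ is a convex function of the logarithms of the variables. Compositions of networks are networks. Any expression built from positive constants, sums, products, positive powers and maxima is thus a network. An input may be used many times, so the terms and factors can be dependent.

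**Theorem 1.** *If $X_1,\dots,X_d$ are independent and have concave Weibull plots, then so does $F(X_1,\dots,X_d)$ for every network $F$. The property also passes to limits in distribution with values in $(0,\infty)$.*

*Proof.* Write $X_i=Q_i(E_i)$. Each $Q_i$ is a network, so we may assume $X_i=E_i$. Let $x_3=\sqrt{x_1x_2}$ and $A_i=\{F\le x_i\}$. These sets are stable under decreasing any coordinate, and $A_3$ contains the coordinatewise geometric mean of any point of $A_1$ and any point of $A_2$. Inequality (A1) of the appendix is then exactly (3).

Under convergence in distribution, the functions $\ln Q(e^u)$ converge on a dense set. They are convex and their limit is monotone, so the limit is convex. ∎

The theorem covers the total mass of a branching cascade with independent weights, and the entries of a product of random matrices with independent positive entries. It also covers the recursion $X_{t+1}=a_tX_t+b_t$ with independent coefficients, and its limit law when there is one. In each case the inputs need only satisfy (3). This condition cannot be weakened, since $F=X_1$ is a network.

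For a nonconstant output, $c(x)$ decreases to a limit $c_\infty$. Take any $x_*$ inside the support, and let a star denote values there (one-sided slopes at a corner). Concavity gives

$$\exp[-H_*(x/x_*)^{c_*}]\ \le\ P_c(x)\ \le\ \exp[-H_*(x/x_*)^{c_\infty}]. \qquad (5)$$

The left inequality holds for all $x$, and the right one for $x\ge x_*$. Both are equalities for (1). In particular, extrapolating a tangent fit of the form (1) never overestimates the probability of large events.

If $F$ is a polynomial of degree $m\ge1$ in the $E_i$ with nonnegative coefficients, then $c_\infty=1/m$. Indeed, $F$ lies between constant multiples of $(\min_iE_i)^m$ and $\max(1,\max_iE_i)^m$, so $\ln H/\ln x\to1/m$. The exponent of [2] is thus the limit of a monotone function defined over the whole range.

### 2-2 The center: comparison with the lognormal

From now on, a *product* is a nonconstant variable

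$$X=A\,e^{\sigma Z}\prod_{i=1}^m\Gamma_i^{\beta_i},\qquad A>0,\quad \sigma\ge0,\quad \beta_i>0,\quad m\ge0. \qquad (6)$$

Here $Z$ is standard normal, with distribution function $\Phi$, the $\Gamma_i$ are gamma variables of shapes $\nu_i\ge1$, and all are independent. This includes exponential, Weibull, Rayleigh, Maxwell and lognormal factors in any combination. The variable $\ln X$ has a smooth positive density, and Theorem 1 applies to $X$.

Weierstrass's product for the gamma function shows that $\ln\Gamma_i$ has, up to a constant, the law of $-\sum_{j\ge0}(E_{j+1}-1)/(\nu_i+j)$. Hence $\ln X$ is a limit in distribution of finite sums

$$Y=\text{const}+sZ-\sum_{j=1}^{J}E_j/r_j,\qquad s>0,\quad r_j>0. \qquad (7)$$

Fix $0<p_1<p_2<1$, and let $x_p$ be the quantile of $X$ of order $p$. Let $W$ have the law (1) with the same quantiles as $X$ at $p_1$ and $p_2$. The error of this fit at level $p$ is

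$$\varepsilon_X(p)=\mathrm{Prob}(W\le x_p)-p.$$

It is the same function $\varepsilon_L$ for all lognormals.

**Theorem 2.** *For every product $X$ and every $p\in(0,1)$, the error $\varepsilon_X(p)$ lies between $0$ and $\varepsilon_L(p)$. For a product of $m$ exponentials, it equals $0$ when $m=1$ and tends to $\varepsilon_L(p)$ as $m\to\infty$.*

*Proof.* Put $u=\ln[-\ln(1-p)]$, $z=\Phi^{-1}(p)$ and $y=\ln x_p$. By Theorem 1, $y$ is a convex function of $u$.

Ehrhard's inequality [15] states that $\Phi^{-1}$ of the standard Gaussian measure is concave under Minkowski combinations of convex sets. Since $-E_j$ has the law of $\ln\Phi(Z)$ and $\ln\Phi$ is concave, the sum (7) is a concave function of a standard Gaussian vector. Applied to the sets $\{Y\ge y\}$, the inequality shows that $\Phi^{-1}(\mathrm{Prob}(Y\ge y))$ is concave in $y$. This passes to the limit $\ln X$. Hence $z$ is convex in $y$, and $y$ is concave in $z$.

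Let $w_X$ be the increasing affine function of $y$ that equals $u$ at $p_1$ and $p_2$. Define $w_L$ in the same way from $z$. Then $w_X$ is convex in $u$ and concave in $w_L$, and all three agree at $p_1$ and $p_2$. Therefore

$$w_L\le w_X\le u\quad\text{for }p_1\le p\le p_2,$$

and both inequalities are reversed outside this interval. The increasing map $w\mapsto1-\exp(-e^w)$ sends these three numbers to $p+\varepsilon_L$, $p+\varepsilon_X$ and $p$. The limit $m\to\infty$ follows from the central limit theorem. ∎

Take the quartiles $p_1=1/4$ and $p_2=3/4$. Every product then satisfies

$$\sup_x|P_c(x)-\mathrm{Prob}(W>x)|\le\kappa=\sup_z\left|1-\exp(-e^{\alpha+\beta z})-\Phi(z)\right|, \qquad (8)$$

where $\alpha+\beta z=w_L$, with $\alpha\approx-0.4596$ and $\beta\approx1.1657$. The constant $\kappa$ is optimal for this fit. From normal tables, the extreme values of the function on the right are about $+0.039$ near $z=-1.7$, $-0.032$ near $z=0$ and $+0.041$ near $z=1.4$. Thus $\kappa\approx0.041$.

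The multiplicative model therefore forces the agreement in the center that was unexpected in [1], whatever the number of factors.

### 2-3 The tail: comparison with the power law

Fix a threshold $x_*$. An *exceedance* is a draw of $X$ conditioned on $X>x_*$. We compare its law with the conditioned stretched exponentials and the power laws, whose cumulative distributions on $x>x_*$ are

$$\exp[-(x/x_0)^c+(x_*/x_0)^c]\qquad\text{and}\qquad(x/x_*)^{-\mu}. \qquad (9)$$

The first family corresponds to the rank-ordering fit of [1].

**Theorem 3.** *Let $X$ be a product.*

*(a) At every $x$, $\ c/2\le\hat c\le c\ $ and $\ |\hat c\,'|\le\hat c^{\,2}$.*

*(b) If $H_*\ge5$, there is a conditioned stretched exponential such that, for every $k$, the total variation distance between $k$ independent draws from it and $k$ independent exceedances is at most*

$$\sqrt k\,/H_*^2. \qquad (10)$$

*(c) There is an absolute constant $K$ with the following properties. If $H_*\ge5$ and $k\ge KH_*^2$, a test of level 5% rejects the whole power law family with probability at least 95%. If $X$ is lognormal, $H_*\ge K$ and $k\ge KH_*^4$, the same holds for the stretched exponential family.*

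*Proof of (a).* Theorem 1 gives $0\ge c'=c(\hat c-c)$, so $\hat c\le c$. By Lemma 2 of the appendix, $h$ is nondecreasing and both $h$ and $1/h$ are convex. Since

$$h''=h(\hat c^{\,2}+\hat c\,'),\qquad(1/h)''=(\hat c^{\,2}-\hat c\,')/h,$$

we get $|\hat c\,'|\le\hat c^{\,2}$. Finally, $h$ is monotone and integrable at $-\infty$, so it vanishes there. As $h'$ is nondecreasing, $h^2=\int_{-\infty}^y2hh'\le2h'H$, which says that $\hat c\ge c/2$.

*Proof of (b).* For an exceedance, $T=H(X)-H_*$ is exponential of mean one. Let $y_1,y_2$ be the points where $T$ equals $T_1=2-\sqrt2$ and $T_2=2+\sqrt2$. Let $\ln g$ be the affine function of $y$ that agrees with $\ln h$ at these points.

For $y\ge y_*$ we have $0<\hat c\le c\le c_*$. The slope of $\ln g$ is a value of $\hat c$, so it lies in $(0,c_*]$. Hence $\exp(-\int_{y_*}^yg)$ belongs to the first family in (9).

By (a), the function $\Delta=\ln(h/g)$ satisfies $|\Delta'|\le c_*$ and $|\Delta''|\le c_*^2$ for $y\ge y_*$. It vanishes at $y_1$ and $y_2$. Also $h\ge h_*=c_*H_*$, so $c_*|y-y_i|\le|T-T_i|/H_*$. The remainder formula for linear interpolation and the mean value theorem give

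$$|\Delta|\le\frac{|T^2-4T+2|}{2H_*^2},\qquad|\Delta|\le\frac{|T-T_1|}{H_*}\le\frac{T+T_1}{5}. \qquad (11)$$

Write $\langle\cdot\rangle$ for the average over exceedances. The log-likelihood ratio of the two laws is $\Delta-T+\int_{y_*}^{\ln X}g$, and Fubini's theorem gives $\langle\int_{y_*}^{\ln X}g\rangle=\langle g/h\rangle$. The Kullback–Leibler divergence is therefore

$$\langle\Delta-1+e^{-\Delta}\rangle\le\tfrac12\langle\Delta^2e^{|\Delta|}\rangle\le\frac{e^{T_1/5}}{8H_*^4}\int_0^\infty(t^2-4t+2)^2e^{-4t/5}\,dt.$$

With $q=5/4$, the integral equals $24q^5-48q^4+40q^3-16q^2+4q<14.18$. Since $e^{T_1/5}<1.125$, the divergence is below $2/H_*^4$.

Divergences add over independent draws. Pinsker's inequality bounds the total variation distance by the square root of half the divergence, which gives (10).

*Proof of (c).* Reject a family when all its members are at Kolmogorov distance more than $1.36/\sqrt k$ from the empirical distribution. The distance from an empirical distribution to the true one exceeds $t/\sqrt k$ with probability at most $2e^{-2t^2}$ [18]. The test thus has level 5%, and it has power at least 95% once the distance from the true law to the family exceeds $2.72/\sqrt k$. It remains to bound that distance below.

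Put $\tau=1/h_*$. For $j=1,2,3$, let $D_j$ be the increment of $H$ over $[y_*+(j-1)\tau,\ y_*+j\tau]$. On these intervals $h_*\le h\le h_*e^{3/H_*}\le2h_*$. Hence $1\le D_j\le2$, and the conditional tail probabilities at their endpoints are at least $e^{-6}$.

It follows that there are absolute constants $\delta_0,C>0$ such that any law on $(x_*,\infty)$ at Kolmogorov distance $\delta\le\delta_0$ has increments $\tilde D_j$ with

$$|\ln\tilde D_j-\ln D_j|\le C\delta. \qquad (12)$$

A power law has $\tilde D_1=\tilde D_2$. For $X$, part (a) gives $\hat c\ge h/(2H)\ge h_*/(2H_*+8)$ on the first two intervals, so

$$\ln(D_2/D_1)\ge1/(2H_*+8).$$

By (12), every power law is at distance at least $\text{const}/H_*$.

A stretched exponential has $\tilde D_1\tilde D_3=\tilde D_2^2$. For the lognormal we may take $\ln X=Z$, since the family is invariant under rescaling and powers. As $y\to\infty$, we have $H\sim y^2/2$ and $h=y+y^{-1}-2y^{-3}+O(y^{-5})$, whence

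$$(\ln h)''=h(h-y)-1\sim-y^{-2}.$$

The second derivative of $\ln\int_y^{y+\tau}h$ is the mean of $(\ln h)''$ plus the variance of $(\ln h)'$, both taken with weight $h$ on $[y,y+\tau]$. For $y_*\le y\le y_*+2\tau$, the mean is $-(1+o(1))y_*^{-2}$ and the variance is $O(\tau^2y_*^{-4})$. Hence

$$\ln(D_1D_3/D_2^2)\sim-\tau^2y_*^{-2}\sim-1/(4H_*^2).$$

By (12), for large $H_*$ every stretched exponential is at distance at least $\text{const}/H_*^2$. ∎

Part (c) shows that the power of $H_*$ in (10) cannot be improved. In the range

$$H_*^2\ll k\ll H_*^4, \qquad (13)$$

data from any product reject the power law, while no test can separate them from a stretched exponential. This is a precise form of the thesis of [1].

For example, a threshold exceeded by 100 members of a population of two million has $H_*\approx9.9$. With these 100 observations, no test of the stretched exponential at level 5% has power above 16% against any product.

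### 2-4 The number of generations

In [1], $1/c$ is read as the number of levels of the cascade. Let $X=E_1\cdots E_m$. The geometric mean is concave, so Prékopa's theorem makes $H$ a convex function of $x^{1/m}$. This says that $\hat c\ge1/m$ at every size.

At a fixed level $H$, the exponent is much larger than $1/m$ when $m$ is large. The variance of $\ln E$ is $\pi^2/6$. By the central limit theorem, the centered quantile of $\ln X$ divided by $\pi\sqrt{m/6}$ converges to $z=\Phi^{-1}(1-e^{-H})$. These quantiles are convex in $u=\ln H$ by Theorem 1, so their derivatives converge too. Since $dy/du=1/c$, we obtain

$$\lim_{m\to\infty}\sqrt m\;c=\frac{\sqrt6}{\pi}\,\frac{\Phi'(z)\,e^H}{H}. \qquad (14)$$

By Theorem 3(a), $\hat c$ is also of order $m^{-1/2}$. The inverse of the local exponent is therefore a lower bound on the number of generations. In a deep cascade observed at a fixed relative rank, it grows only as the square root of that number.

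## 3-Conclusion

The multiplicative mechanism supports the stretched exponential well outside the extreme tail. For any network with inputs satisfying (3), stretched exponentials bound the distribution as in (5). For the products (6), they approximate it to about 0.041 over the whole range, and to order $H_*^{-2}$ above a threshold, where every power law errs by at least order $H_*^{-1}$. These accuracies do not depend on the number of factors.

The same results limit what a good fit can establish, since it does not determine the depth of the cascade or exclude a lognormal. The hypotheses also leave out some natural factors. The modulus of a real Gaussian, for instance, violates (3), because its Weibull slope goes from 1 to 2. Whether the data sets of [1] are in fact multiplicative is an empirical question that we have not examined.

# Appendix

**An inequality for exponential variables.** Call a Borel set $A\subset(0,\infty)^d$ *decreasing* if it is stable under decreasing any coordinate. Put $\mathcal H(A)=-\ln\mathrm{Prob}((E_1,\dots,E_d)\notin A)$.

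**Lemma 1.** *Let $A_1,A_2,A_3$ be decreasing. If $A_3$ contains the coordinatewise geometric mean of any point of $A_1$ and any point of $A_2$, then*

$$\mathcal H(A_3)\ge\sqrt{\mathcal H(A_1)\mathcal H(A_2)}. \qquad (A1)$$

The induction below is the usual one for Prékopa-type inequalities. The idea of examining the point of largest violation is that of the maximum principles of Korevaar [19] and Borell [20].

*Proof.* For $d=1$, each $A_i$ is an interval starting at $0$ and $\mathcal H(A_i)$ is its length, so (A1) holds.

For $d>1$, let $a_i(t)\in[0,\infty]$ be $\mathcal H$ of the section of $A_i$ with first coordinate $t$. These functions are nonincreasing, and by induction

$$a_3(\sqrt{st})\ge\sqrt{a_1(s)a_2(t)}. \qquad (A2)$$

Define

$$G_i(t)=-\ln\int_0^\infty e^{-v-a_i(t+v)}\,dv,$$

so that $G_i(0)=\mathcal H(A_i)$. We show that $G_3(0)\ge\sqrt{G_1(0)G_2(0)}$ for any nonincreasing functions satisfying (A2).

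We first regularize. Replace each $a_i$ by $\min(a_i,M)\mathbf 1_{t\le M}$, extended to $t\le0$ by its limit at $0$. Then replace $a_1,a_2$ by their averages over $[t,t+\epsilon]$, which lowers them, and $a_3$ by its average over $[t-\epsilon,t]$, which raises it. Both steps preserve (A2). By dominated convergence, the values $G_i(0)$ are recovered on letting $\epsilon\to0$ and then $M\to\infty$. We may thus assume that the $a_i$ are finite and continuous on $[0,\infty)$ and vanish for large $t$. Then (A2) holds for all $s,t\ge0$.

Now $G_i$ is continuously differentiable and $0\le G_i\le a_i$. Differentiation gives

$$p_i:=-\,dG_i/dt=1-e^{G_i-a_i}\in[0,1),$$

that is,

$$a_i=G_i+\sum_{j\ge1}p_i^{\,j}/j. \qquad (A3)$$

Suppose that $B(s,t)=\sqrt{G_1(s)G_2(t)}-G_3(\sqrt{st})$ is positive at $(0,0)$. It is nonpositive when $s$ or $t$ is large, so it has a positive maximum at some $(s,t)\in[0,\infty)^2$. Below, quantities with indices $1,2,3$ and no argument are evaluated at $s$, $t$ and $\sqrt{st}$ respectively. Note that $G_1,G_2>0$.

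For $\xi,\eta>0$ and $\theta\ge0$, the Cauchy–Schwarz inequality gives $\sqrt{(s+\theta\xi)(t+\theta\eta)}\ge\sqrt{st}+\theta\sqrt{\xi\eta}$. Since $G_3$ is nonincreasing and $B(s,t)$ is maximal,

$$B(s,t)\ge\sqrt{G_1(s+\theta\xi)\,G_2(t+\theta\eta)}-G_3(\sqrt{st}+\theta\sqrt{\xi\eta}),$$

with equality at $\theta=0$. The right derivative at $\theta=0$ yields

$$p_3\sqrt{\xi\eta}\le\tfrac12\sqrt{G_1G_2}\,\left(p_1\xi/G_1+p_2\eta/G_2\right).$$

Choose $\xi=G_1/(p_1+\delta)$ and $\eta=G_2/(p_2+\delta)$, and let $\delta\downarrow0$. This gives $p_3\le\sqrt{p_1p_2}$. By (A3), the positivity of $B(s,t)$ and Cauchy–Schwarz,

$$a_3<\sqrt{G_1G_2}+\sum_{j\ge1}\sqrt{(p_1^{\,j}/j)(p_2^{\,j}/j)}\le\sqrt{a_1a_2}.$$

This contradicts (A2). ∎

**The local power law exponent.**

**Lemma 2.** *For every product (6), $h$ is nondecreasing in $y$, and both $h$ and $R=1/h$ are convex in $y$.*

*Proof.* It suffices to treat the sums (7). Indeed, their functions $H$ are then convex and converge pointwise to a differentiable limit. Their derivatives $h$ therefore converge pointwise, to a positive limit, and all three properties are preserved.

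The density $e^{-V}$ of (7) is smooth and positive. It is a convolution of log-concave densities, so $V$ and $H$ are convex by [13]. Thus $h'\ge0$ and $R'\le0$.

For convexity of $h$ and $R$ we use induction on $J$. When $J=0$, $R$ is convex by (4), and convexity of the normal hazard rate $h$ is Sampford's theorem [21].

Let $Y=\tilde Y-E/r$, where $\tilde h$ and $\tilde R$ are convex. The tail probabilities satisfy $P(y)=r\int_0^\infty e^{-rv}\tilde P(y+v)\,dv$. Hence $P'=r(P-\tilde P)$ and $\tilde P=P\,(1+h/r)$. Taking logarithmic derivatives,

$$\tilde h=h-\frac{h'}{r+h},\qquad\tilde R=\frac{R\,(rR+1)}{rR+1+R'}. \qquad (A4)$$

The last denominator is positive because $\tilde h>0$.

Differentiating the first identity twice gives

$$\frac{h'''}{r+h}=\left(1+\frac{3h'}{(r+h)^2}\right)h''-\tilde h''-\frac{2h'^3}{(r+h)^3}. \qquad (A5)$$

So $h'''<0$ wherever $h''<0$. If $h''(y_0)<0$, it follows that $h''\le h''(y_0)$ for all $y\ge y_0$. Then $h'$ eventually becomes negative, which is impossible. Hence $h$ is convex.

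Next, $R=Pe^V$ gives

$$1+R'=V'R,\qquad R''=V''R+V'R'.$$

Suppose that $R''(y_0)<0$. Then $V'(y_0)>0$ and $R'(y_0)<0$. As $V'$ is nondecreasing, $b:=1+R'$ is positive on $[y_0,\infty)$.

If $R''$ had a first zero beyond $y_0$, we would have $R'<0$ and $R'''\ge0$ there. Differentiating the second identity of (A4) twice at that point would give

$$\tilde R''=\frac{2rb\,R'^3}{(rR+b)^3}-\frac{R\,(rR+1)\,R'''}{(rR+b)^2}<0, \qquad (A6)$$

contrary to the induction hypothesis. So $R''<0$ on all of $[y_0,\infty)$. Then $R'\le R'(y_0)<0$ there, and $R$ eventually becomes negative, which is impossible. Hence $R$ is convex. ∎
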